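\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\title{How much genus and depth weighted satisfiability can afford}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether a Boolean circuit of size $N$, depth $t$ and genus $g$ has a satisfying assignment of weight $k$. For formulas, which include all normalized circuits, we show that the problem is fixed-parameter tractable (FPT) when $g=N^{o(1)}$, with no restriction on depth or negations. This closes the gap that Kanj and Xia left for the monotone problems {\sc wsat$^+[t]$}. For arbitrary circuits we give an algorithm with running time $2^{O(k\sqrt t)}(g+1)^kN^{O(1)}$. Hence the problem is FPT when $g=N^{o(1)}$ and $t=o(\log^2N)$. Neither condition can be relaxed: for every $\eps>0$, the problem is known to be $W[2]$-hard for genus $N^\eps$ and depth $2$, and we prove it $W[1]$-hard for planar circuits of depth $\eps\log^2N$. The exponent of $g$ is optimal under the strong exponential-time hypothesis, and the term $\sqrt t$ is optimal under the exponential-time hypothesis. Both algorithms also count the solutions.
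\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of {\sc weighted satisfiability} consists of a Boolean circuit $C$ and a parameter $k$. The question is whether $C$ is satisfied by an assignment that sets exactly $k$ variables to $1$. We ask how the complexity of this problem depends on the depth $t$ and the genus $g$ of $C$. As in the work of Kanj and Xia~\cite{KX11}, the genus is measured after the output gate has been deleted. We write $N$ for the size of $C$ and $n$ for its number of variables. A circuit is a \emph{formula} if each gate feeds at most one other gate; its variables may occur any number of times. The problems {\sc wsat$^+[t]$} and {\sc wsat$^-[t]$} are the restrictions to monotone and antimonotone \emph{normalized} circuits of depth at most $t$. These are formulas with alternating {\sc and}- and {\sc or}-gates and an {\sc and}-gate as output.

These restrictions supply complete problems for all levels of the $W$-hierarchy, and they include {\sc independent set} and {\sc hitting set}. A condition that makes them tractable therefore applies to many problems at once. Kanj and Xia~\cite{KX11} proved that {\sc wsat$^-[t]$} and {\sc wsat$^+[2]$} are FPT for genus $n^{o(1)}$, and that both families keep their full hardness for genus $n^\eps$. For {\sc wsat$^+[t]$} with $t>2$ their algorithm needs genus $O(\sqrt{\log n})$, and they asked whether this gap can be closed. The study was continued by the same authors~\cite{KX13} and with Thilikos~\cite{KTX17}, and the bound $n^{o(1)}$ was reached for $t=3$. For $t\ge4$ we know of no result that allows more than logarithmic genus. At the other extreme, the problem is $W[P]$-complete on planar circuits of unbounded depth~\cite{ADF}.

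When both $g$ and $t$ are constant, tractability follows from first-order model checking~\cite{FG}. Such meta-theorems now cover nowhere dense classes~\cite{GKS} and monadically dependent classes~\cite{DMT}. They do not apply to genus $N^{o(1)}$, because every graph is an induced subgraph of a much larger graph satisfying this bound. They also do not handle depth that grows with $N$.

In this paper we determine the thresholds for both formulas and circuits. For formulas the depth turns out to be irrelevant. Given an embedding of genus $g$, we count the satisfying assignments of weight $k$ in time
\[
2^{O(k)}(g+1)^kN^{O(1)},
\]
and the problem is FPT for $g=N^{o(1)}$ even if no embedding is given (Theorem~\ref{thm:formula}). This answers the question of Kanj and Xia for all $t$, and it contains their tractability results. The algorithm merges subtrees of the formula while each subtree sees only boundedly many kinds of variables. Dynamic programming along such a sequence of merges is an idea of Guillemot and Marx~\cite{GM}, developed further in the theory of twin-width~\cite{BGKTW}. We adapt it to gates that pass information over long distances and to variables with many occurrences.

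For circuits with arbitrary fan-out we obtain the running time
\[
2^{O(k\sqrt t)}(g+1)^kN^{O(1)}
\]
(Theorem~\ref{thm:circuit}). The problem is thus FPT for genus $N^{o(1)}$ and depth $o(\log^2N)$, and both bounds are tight (Theorem~\ref{thm:map}). Baker's layering~\cite{Baker} with the usual dynamic program gives only $2^{O(kt(g+1))}N^{O(1)}$. The improvement comes from a structural result (Proposition~\ref{prop:cuts}): for any set $S$ of vertices there are $(|S|+g+1)2^{O(\sqrt t)}$ cuts of size $O(\sqrt t)$ such that every variable is separated from $S$ by one of them. As a result, only a few of the possible states of a bag occur in assignments of weight $k$. We prove this with circle packings, using a length--area argument in the style of He and Schramm~\cite{HS} and a count of scales in the spirit of Benjamini and Schramm~\cite{BS}.

The algorithm for circuits uses the surface and the packing only in its analysis. It needs neither an embedding nor the value of $g$.

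\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and genus}

We refer to~\cite{MT} for graphs on surfaces and to~\cite{book} for tree decompositions and parameterized complexity. Input graphs are simple, and disjoint paths are vertex-disjoint. \emph{Genus} means Euler genus. It is at most twice the orientable genus, so our results also hold for the latter. It is additive over components, does not increase under taking minors, and increases by at most $2$ when an edge is added. Embeddings are given as signed rotation systems. In a rooted tree, a \emph{root path} is the path from a vertex to the root.

\begin{lemma}[Euler]\label{lem:euler}
A simple graph with $v$ vertices and genus at most $g$ has at most $3(v+g)$ edges, and at most $2(v+g)$ edges if it is bipartite.
\end{lemma}

\begin{lemma}[Tree--cotree decomposition, see~\cite{Epp03}]\label{lem:cotree}
Let a connected graph with a rooted spanning tree be cellularly embedded in a surface of genus $g$. The duals of the non-tree edges form a connected graph $H$ on the set of faces. Exactly $g$ edges of $H$ lie outside any given spanning tree of $H$. If $g>0$, the corresponding $g$ primal edges and the root paths of their ends form a subgraph such that cutting along it turns the surface into a disc.
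\end{lemma}

\begin{theorem}[Koebe~\cite{Koebe}]\label{thm:koebe}
The vertices of a planar graph can be represented by closed discs in the plane with disjoint interiors so that the discs of adjacent vertices touch.
\end{theorem}

\begin{theorem}[Kawarabayashi and Sidiropoulos~\cite{KS}]\label{thm:ks}
Given a graph with $N$ vertices and an integer $g\ge1$, one can in polynomial time either conclude that its genus exceeds $g$ or embed it in a surface of genus $O(g^{256}\log^{189}N)$.
\end{theorem}

\subsection{Circuits, counting, and complexity assumptions}

A \emph{circuit} is a directed acyclic graph whose vertices are \emph{variables}, of indegree $0$, and {\sc and}- and {\sc or}-\emph{gates}. One gate of outdegree $0$ is the output. The edges are called \emph{wires}. A wire \emph{carries} the value of its tail or, if it is marked as negated, the opposite value. Each variable is a single vertex, from which both its positive and its negative occurrences leave. An {\sc or}-gate without inputs has value $0$. The size $N$ counts vertices and wires, and the depth is the length of a longest directed path. We assume $t\ge1$ and $1\le k\le n$.

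A \emph{network} is a circuit with only {\sc or}-gates and no output gate, in which some vertices have a required value. A \emph{solution} is an assignment of weight $k$ that meets all requirements. The genus of a network is that of its whole underlying graph.

\begin{lemma}\label{lem:network}
Counting the satisfying assignments of weight $k$ of a circuit reduces in polynomial time to counting the solutions of a network whose graph is the circuit without its output gate.
\end{lemma}

\begin{proof}
By De Morgan's laws, we can turn every gate into an {\sc or}-gate by changing which wires are negated, and possibly the value wanted at the output. The output is $0$ exactly when all its incoming wires carry $0$, which is a set of requirements on their tails. If the wanted value is $1$, subtract the resulting count from $\binom nk$.
\end{proof}

As in~\cite{KX11}, the notation $o(\cdot)$ is effective: $N^{o(1)}$ is at most $N^{1/\mu(N)}$ for some computable, nondecreasing, unbounded $\mu$. A running time $(N^{o(1)})^kN^{O(1)}$ is fixed-parameter tractable. Indeed, it is polynomial if $k\le\mu(N)$, and otherwise $N$ is bounded by a computable function of $k$. Since $n\le N$, genus $n^{o(1)}$ is a special case of genus $N^{o(1)}$.

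The strong exponential-time hypothesis (SETH) says that there is no $\eps>0$ such that, for every $q$, $q$-{\sc sat} on $\nu$ variables can be solved in time $O(2^{(1-\eps)\nu})$. The exponential-time hypothesis (ETH) implies that there are $\eta,\Delta>0$ such that $3$-{\sc sat} with $\nu$ variables and at most $\Delta\nu$ clauses cannot be solved in time $O(2^{\eta\nu})$~\cite{IPZ}.

\section{The formula case}\label{sec:formula}

We first record the limits on what can be achieved. Part (a) is due to Kanj and Xia, and part (b) uses the reduction of P\u{a}tra\c{s}cu and Williams~\cite{PW}.

\begin{theorem}\label{thm:hardgenus}
Let $0<\eps<1$.
\begin{itemize}
\item[(a)] {\rm(\cite[Theorem 4.1]{KX11})} {\sc wsat$^+[2]$} is $W[2]$-hard on circuits of genus at most $n^\eps$.
\item[(b)] Under SETH, {\sc wsat$^+[2]$} cannot be solved in time $f(k)(g+1)^{(1-\eps)k}N^c$ for any function $f$ and constant $c$, even if an embedding of genus $g$ is given.
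\end{itemize}
\end{theorem}

\begin{proof}
For (b), fix $k>2c/\eps$. Split the $\nu$ variables of a $q$-CNF formula into $k$ groups of size at most $\lceil\nu/k\rceil$. Create a variable for each assignment to a group. For each group, take the {\sc or} of its assignments. For each clause, take the {\sc or} of the group assignments that satisfy it. The {\sc and} of these gates has a satisfying assignment of weight $k$ if and only if the formula is satisfiable. For fixed $q$ its size is $N\le2^{\nu/k}\nu^{O(1)}$, and any rotation system has genus less than $N$. The assumed algorithm would therefore solve $q$-{\sc sat} in time $2^{(1-\eps/2)\nu}\nu^{O(1)}$ for every $q$.
\end{proof}

We now turn to the algorithm. The gates of a formula induce a forest, and the first step turns this forest into a tree of bounded degree.

\begin{definition}
A \emph{tree system} consists of a tree $T$ and a set of Boolean variables, each adjacent to one or more nodes of $T$. Every node has at most three neighbors, counting both nodes and variables. Every edge of $T$ holds a bit, and every node has a constraint on its incident bits and adjacent variables. A \emph{solution} assigns values to the variables and bits so that all constraints hold and exactly $k$ variables are true. The genus of the system is that of the graph on its nodes and variables.
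\end{definition}

\begin{lemma}\label{lem:treesystem}
Given a network whose gates have outdegree at most $1$, with an embedding of genus $g$, we can construct in polynomial time a tree system of genus at most $g$ with the same number of solutions.
\end{lemma}

\begin{proof}
Attach to each variable a new gate that copies it and takes over its requirement, if it has one. We then join the trees of the gate forest by \emph{idle} edges. As long as two wires that are consecutive around a variable end in different trees, join their heads by an idle edge drawn alongside the two wires. After this, the gates of each component form one tree. Join the components by idle bridges between gates. The genus is still at most $g$.

Next replace each gate of degree $d>3$ by a path of $d$ {\sc or}-gates, attaching its $d$ edges to them in rotation order. This does not increase the genus. Direct the path towards the gate that received the outgoing wire, or towards any of its gates if there is no such wire. That gate computes the value of the original gate and takes over its requirement.

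Let $T$ be the resulting tree on the gates. The constraint at a gate says that its idle edges hold $0$, that its outgoing wire, if any, holds the value it should carry given the incoming wires, and that its requirement is met. The wires form an acyclic graph, so each solution of the network extends to exactly one solution of the tree system, and there are no others.
\end{proof}

\begin{definition}
A \emph{clustering} is a partition of $T$ into subtrees, called \emph{clusters}, each of which is left by at most three edges of $T$, its \emph{boundary edges}. A variable is \emph{heavy} if it is adjacent to at least three clusters. The other variables are grouped into \emph{bundles}, where two variables are in the same bundle if they are adjacent to the same clusters. An \emph{item} is a bundle or a single heavy variable. The \emph{load} of a cluster is the number of items adjacent to it.
\end{definition}

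When two clusters are merged, every new item is a union of old items, and every old bundle lies in a new bundle. The load of the merged cluster is at most the sum of the two loads, and no other load increases.

\begin{lemma}\label{lem:merge}
For a tree system of genus at most $g$ we can compute in polynomial time a sequence of clusterings with all loads at most $208$. It starts with the partition into single nodes and proceeds by merging two adjacent clusters at a time. The last clustering has at most $26(g+1)$ items.
\end{lemma}

\begin{proof}
We claim that the loads in a clustering with $m$ clusters sum to at most $13(m+g)$. Contract every cluster. Suppose that there are $h$ heavy variables, with $e\ge3h$ adjacencies to clusters. Lemma~\ref{lem:euler} gives $e\le2(m+h+g)$, so $e\le6(m+g)$. The bundles adjacent to two clusters correspond to the edges of a simple minor with $m$ vertices, so they contribute at most $6(m+g)$. The remaining bundles contribute at most $m$. This proves the claim.

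Initially all loads are at most $3$. Suppose that $m\ge g+2$, so that the total load is at most $26m$. The clusters form a tree of maximum degree at most $3$, in which at least $m/2$ clusters have degree at most $2$. Pair each of these with one of its neighbors. A cluster occurs in at most four pairs, so some pair has combined load at most $4\cdot26m/(m/2)=208$. Merge this pair. The new cluster has at most three boundary edges.

We stop when $m\le g+1$. Every item is adjacent to a cluster, so the claim bounds the number of items by $26(g+1)$.
\end{proof}

\begin{proposition}\label{prop:treecount}
Given a tree system of size $N$ and an upper bound $g$ on its genus, its solutions can be counted in time $2^{O(k)}(g+1)^kN^{O(1)}$.
\end{proposition}

\begin{proof}
We follow the sequence of Lemma~\ref{lem:merge}. A \emph{query} for a clustering is a tuple $(Q,\cA,\beta,j)$, where
\begin{itemize}
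\item $Q$ is a set of at most $k$ items, and $0\le j\le k$;
\item $\cA$ is a set of clusters that contains every cluster adjacent to a bundle of $Q$;
\item $\beta$ assigns bits to the boundary edges of the clusters in $\cA$.
\end{itemize}
Its \emph{value} $F(Q,\cA,\beta,j)$ is the number of pairs $(\tau,\gamma)$ of the following kind. The assignment $\tau$ has weight $j$, and the items containing a true variable are exactly those of $Q$. The map $\gamma$ assigns bits to the edges inside the clusters of $\cA$. Together, $\tau$, $\beta$ and $\gamma$ satisfy all constraints in these clusters.

Call two bundles \emph{linked} if they are adjacent to a common cluster. A query is \emph{connected} if the bundles of $Q$ form a nonempty connected set under linking, $\cA$ is exactly the set of clusters adjacent to these bundles, and every heavy variable of $Q$ is adjacent to a cluster of $\cA$. In that case $|\cA|\le2k$. Each bundle is linked to at most $416$ others, so there are $2^{O(k)}N$ connected sets of at most $k$ bundles. For each of them there are $2^{O(k)}$ choices of the heavy variables, $\beta$ and $j$. We maintain a table with the values of all connected queries.

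\smallskip\noindent\emph{Answering any query from the table.}
Let $H$ be the set of heavy variables of $Q$, and let $Q_1,\dots,Q_p$ be the components of its bundles under linking. Let $\cA_i$ be the set of clusters adjacent to $Q_i$, let $H_i$ be the set of variables of $H$ adjacent to $\cA_i$, and let $\beta_i$ be the restriction of $\beta$ to the boundary edges of $\cA_i$. The sets $\cA_i$ are disjoint, and the only variables adjacent to $\cA_i$ that can be true are those in $Q_i\cup H_i$.

For a cluster of $\cA$ that lies in no $\cA_i$, all adjacent variables have known values: those in $H$ are true and the others are false. The valid choices of its inner bits can then be counted in polynomial time by dynamic programming on the tree. If $\Lambda$ is the product of these counts, then
\[
F(Q,\cA,\beta,j)=\Lambda\sum_{j_1+\dots+j_p=j-|H|}\ \prod_{i=1}^pF(Q_i\cup H_i,\cA_i,\beta_i,j_i+|H_i|),
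\]
where all $j_i\ge0$. The queries on the right are connected, and the convolution takes polynomial time.

\smallskip\noindent\emph{Computing the tables.}
In the first clustering, a connected query involves at most $6k$ variables and is evaluated by brute force. Suppose that $\cP'$ arises from $\cP$ by merging $A$ and $B$, and let $(Q',\cA',\beta',j)$ be a connected query for $\cP'$. Let $\cA$ be $\cA'$ with $A\cup B$, if present, replaced by $A$ and $B$.

Classify the pairs counted by the query according to the set $Q$ of items of $\cP$ that contain a true variable and, if $A\cup B\in\cA'$, the bit on the edge between $A$ and $B$. The possible $Q$ are the sets of at most $k$ old items that lie in items of $Q'$ and meet every item of $Q'$. All these old items are adjacent to $\cA$, so there are at most $208(2k+1)$ of them, and there are $2^{O(k)}$ classes. A bundle of $Q$ lies in a bundle of $Q'$, so its adjacent clusters belong to $\cA$. Each class is therefore counted by one query for $\cP$.

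\smallskip\noindent\emph{The final count.}
In the last clustering, enumerate the $2^{O(k)}(g+1)^k$ sets $Q$ of at most $k$ items. Let $\cA$ consist of the clusters adjacent to the bundles of $Q$, and enumerate the at most $2^{6k}$ maps $\beta$. All variables adjacent to nodes outside $\cA$ now have known values. We can thus count in polynomial time the ways to extend $\beta$ to the edges outside $\cA$ so that the constraints outside $\cA$ hold. Multiply this number by $F(Q,\cA,\beta,k)$ and sum over $Q$ and $\beta$. Every solution is counted exactly once.
\end{proof}

\begin{theorem}\label{thm:formula}
The satisfying assignments of weight $k$ of a formula of genus $g$ and arbitrary depth can be counted in time $((g+1)\log N)^{O(k)}N^{O(1)}$, and in time $2^{O(k)}(g+1)^kN^{O(1)}$ if an embedding of genus $g$ is given. In particular, {\sc weighted satisfiability} is FPT on formulas of genus $N^{o(1)}$, and {\sc wsat$^+[t]$} is FPT on circuits of genus $n^{o(1)}$ for every $t$.
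\end{theorem}

\begin{proof}
If an embedding is given, apply Lemmas~\ref{lem:network} and~\ref{lem:treesystem} and Proposition~\ref{prop:treecount}. Otherwise, first apply Theorem~\ref{thm:ks} with the values $1,2,\dots$ until it returns an embedding. For $g=N^{o(1)}$ the running time is $(N^{o(1)})^kN^{O(1)}$.
\end{proof}

\section{The general case}\label{sec:general}

When gates may have arbitrary fan-out, the depth matters. Again we begin with hardness. The construction converts the choice of one variable into its binary name, as in the ``$k\log n$'' technique of~\cite{ADF}, but does so in the plane and in small depth.

\begin{lemma}\label{lem:encode}
Let $Y_1,\dots,Y_k$ be disjoint nonempty sets of at most $2^b$ variables each, where every variable has a label in $\{0,1\}^b$. Let $\psi$ be a CNF formula on $kb$ bits with $s$ occurrences of literals. In time $(b+s+k)^{O(1)}\sum_i|Y_i|$ we can build a circuit of depth $O(b^2+s+k)$ that is planar, including its output {\sc and}-gate, with the following property. It has a satisfying assignment of weight $k$ if and only if the labels of some $y_1\in Y_1,\dots,y_k\in Y_k$ satisfy $\psi$.
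\end{lemma}

\begin{proof}
Two neighboring signals in a row can be exchanged by a planar circuit of constant size~\cite{McColl}. By odd--even transposition sort, a row of $p$ signals can therefore be permuted arbitrarily by a planar circuit of depth $O(p)$ and size $O(p^2)$.

Prefix each label with a $1$. Below each variable $y$, place a row of $b+1$ gates that copy $y$ where the extended label has a $1$ and are constant $0$ elsewhere. Two rows lying side by side can be combined into their bitwise {\sc or} in depth $O(b)$, by interleaving them and applying an {\sc or}-gate to each pair. Combine the rows of $Y_i$ along a binary tree of height at most $b$. In depth $O(b^2)$ this yields the bitwise {\sc or} of the extended labels of the true variables of $Y_i$.

Place the $k$ resulting rows side by side, and add to $\psi$ a unit clause for each leading bit. Copy each signal once for each of its occurrences, permute the copies into the order in which they occur, and evaluate the formula. This adds depth $O(s+k)$. In an assignment of weight $k$, the unit clauses hold exactly when every $Y_i$ has one true variable. The rows then show the labels of these variables.
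\end{proof}

\begin{theorem}\label{thm:harddepth}
\begin{itemize}
\item[(a)] For every $\eps>0$, {\sc weighted satisfiability} is $W[1]$-hard on planar circuits of depth at most $\eps\log^2N$.
\item[(b)] Under ETH, there is a $\delta>0$ such that the problem cannot be solved on planar circuits in time $f(k)2^{\delta k\sqrt t}N^c$ for any function $f$ and constant $c$.
\end{itemize}
Both statements hold even if planarity is required with the output gate included.
\end{theorem}

\begin{proof}
(a) We reduce from {\sc multicolored clique} with $\kappa$ colors and $m$ vertices. If $\kappa^2>\log m$, we solve the instance by brute force. Otherwise let $k=\binom\kappa2$ and $b=2\lceil\log m\rceil$. For each pair of colors, take a set with one variable for every edge between the two color classes, labeled by the names of its ends. We may assume that these sets are nonempty. A CNF formula of length $O(\kappa^2\log m)$ says that the chosen edges agree on their end of each color. Lemma~\ref{lem:encode} gives an equivalent instance of depth at most $c_0\log^2m$, for a constant $c_0$. Add $\lceil m^{\sqrt{c_0/\eps}}\rceil$ new variables, each with a negated wire to the output gate. They must be false, planarity is preserved, and the depth is now at most $\eps\log^2N$.

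(b) Take a $3$-CNF formula $\psi$ with $\nu$ variables and at most $\Delta\nu$ clauses, and fix $k$. Split the variables into $k$ groups, and let $Y_i$ contain one variable for each assignment to the $i$th group, labeled by that assignment. Apply Lemma~\ref{lem:encode} with $b=\lceil\nu/k\rceil$. For large $\nu$ the term $b^2$ dominates the depth, so $k\sqrt t\le c_1\nu$ for an absolute constant $c_1$. Also $N\le2^{\nu/k}\nu^{O(1)}$. With $\delta=\eta/(3c_1)$ and $k\ge3c/\eta$, the assumed algorithm decides $\psi$ in time $2^{2\eta\nu/3}\nu^{O(1)}$, contradicting ETH.
\end{proof}

The circuits above use depth about $b^2$ to transmit $b$ bits about one variable. The next three statements show, in effect, that this cannot be improved.

Fix a planar graph, a packing $(D_v)$ as in Theorem~\ref{thm:koebe}, and an integer $L\ge1$. We identify each vertex with the center of its disc, and put $K=2^L$. A path is \emph{short} if it has at most $L^2$ vertices. It \emph{crosses the annulus} $(z,\rho)$, where $z$ is a point and $\rho>0$, if one of its ends is at distance at most $\rho$ from $z$ and the other is at distance at least $K\rho$ from $z$.

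\begin{lemma}\label{lem:annulus}
At most $96L$ disjoint short paths cross any annulus.
\end{lemma}

\begin{proof}
Suppose that $p\ge24$ disjoint short paths cross $(z,\rho)$. For $0\le s<L$ let $\rho_s=2^s\rho$. For a vertex $v$, let $J_v$ be the interval $\{|y-z|:y\in D_v\}$, and let $a_{v,s}\in[0,1]$ be the length of $J_v\cap[\rho_s,2\rho_s]$ divided by $\rho_s$.

The intersection of $D_v$ with the ring $\{y:\rho_s\le|y-z|\le2\rho_s\}$ contains a disc of diameter $a_{v,s}\rho_s$, centered on a ray from $z$ through the center of $D_v$. The ring has area $3\pi\rho_s^2$, so
\[
\sum_va_{v,s}^2\le12 .
\]
The discs along a path form a connected set, so the numbers $a_{v,s}$ sum to at least $1$ along each of the $p$ paths. At most $12$ vertices have $a_{v,s}=1$, and hence at least $p-12$ of the paths contain no such vertex. Let $n_s$ be the number of vertices on the paths with $0<a_{v,s}<1$. By the Cauchy--Schwarz inequality, $(p-12)^2\le12n_s$.

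If $0<a_{v,s}<1$, then an endpoint of $J_v$ lies in $(\rho_s,2\rho_s)$. Each vertex is therefore counted by at most two of the $n_s$, and $\sum_sn_s\le2pL^2$. It follows that $Lp^2/4\le L(p-12)^2\le24pL^2$, that is, $p\le96L$.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $S$ be a set of $w\ge1$ vertices of a planar graph, called terminals. The other vertices can be partitioned into $w\,2^{O(L)}$ classes so that no class is joined to $S$ by more than $192L$ disjoint short paths.
\end{lemma}

\begin{proof}
Put $R=4K$. Order the terminals as $p_1,\dots,p_w$ so that each is as far as possible from the set of its predecessors~\cite{Gon}. Let $r_i$ be this distance, with $r_1=\infty$. The sequence $(r_i)$ is nonincreasing, and every terminal is within distance $r_{i+1}$ of $\{p_1,\dots,p_i\}$ for $i<w$.

For a vertex $v\notin S$, let $p$ be a nearest terminal and let $\rho_v=|v-p|>0$. We distinguish two cases.

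\smallskip\noindent{\bf Case 1.} Some terminal $q$ has $\rho_v/R<|p-q|<R\rho_v$. Write $\delta=|p-q|$, and consider the initial segment of terminals $p_i$ with $r_i\ge\delta/3$. It contains terminals at distance less than $\delta/3$ from $p$ and from $q$. These two terminals are distinct and less than $2\delta$ apart. The later one, $p_i$, therefore satisfies $\delta/3\le r_i\le2\delta$. Consequently
\[
|v-p_i|\le\rho_v+2\delta\le(R+2)\delta\le4Rr_i
\qquad\text{and}\qquad
\rho_v\ge\frac{r_i}{2R}.
\]
For each $i\ge2$, divide the disc of radius $4Rr_i$ around $p_i$ into $2^{O(L)}$ cells of diameter at most $r_i/(2RK)$. Classify the vertices of this case by the index $i$ and the cell containing them. If $z$ is a vertex of such a class, then the class lies within distance $r_i/(2RK)$ of $z$, and all terminals are at distance at least $r_i/(2R)$ from $z$. Thus all paths from the class to $S$ cross one annulus, and Lemma~\ref{lem:annulus} applies.

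\smallskip\noindent{\bf Case 2.} There is no such $q$. Let $Q$ be the set of terminals within distance $\rho_v/R$ of $p$. All other terminals are at distance at least $R\rho_v$ from $p$, so
\[
\operatorname{diam}Q<\operatorname{dist}(Q,S\setminus Q),
\]
where the right side is infinite if $Q=S$. Two sets $Q,Q'$ with this property are nested or disjoint. Otherwise, points $x\in Q\cap Q'$, $y\in Q\setminus Q'$ and $y'\in Q'\setminus Q$ would satisfy $|x-y|<|x-y'|<|x-y|$. Hence there are fewer than $2w$ such sets. Classify the vertices of this case by $Q$.

Fix $z\in Q$. For every $v$ in the class of $Q$ we have $\rho_v\le|v-z|\le2\rho_v$. Moreover, $Q$ lies within distance $2\rho_v/R$ of $z$, and $S\setminus Q$ is at distance at least $(R-1)\rho_v\ge2K\rho_v$ from $z$. Let $\rho_-$ and $\rho_+$ be the least and greatest values of $\rho_v$ in the class. A path from the class to $Q$ crosses the annulus $(z,2\rho_-/R)$, and a path from the class to $S\setminus Q$ crosses $(z,2\rho_+)$. Two applications of Lemma~\ref{lem:annulus} finish the proof.
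\end{proof}

In a directed graph, a set $Z$ \emph{separates} a vertex $x$ from a set $S$ if every directed path from $x$ to $S$ has a vertex in $Z$. This vertex may be an end of the path.

\begin{proposition}\label{prop:cuts}
Let $D$ be a directed acyclic graph of depth at most $t$ and genus at most $g$, and let $S$ be a set of $w$ vertices. There is a family $\cZ$ of $(w+g+1)2^{O(\sqrt t)}$ sets, each of size $O(\sqrt t)$, such that every vertex is separated from $S$ by a member of $\cZ$.
\end{proposition}

\begin{proof}
The empty set separates the vertices that cannot reach $S$. Delete these vertices, and assume $w\ge1$. Add a root adjacent to all of $S$. The resulting graph is connected and has genus $g'\le g+2w$. Form a spanning tree in which the parent of each vertex of $S$ is the root, and the parent of every other vertex is one of its out-neighbors. Its root paths have at most $t+1$ edges.

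Take a cellular embedding of genus $g'$. If $g'>0$, let $\Gamma$ be the subgraph given by Lemma~\ref{lem:cotree}; otherwise let $\Gamma$ be empty. It has at most $g'(2t+3)$ edges. Cutting along $\Gamma$ gives a planar graph in which each vertex $v$ of $\Gamma$ is replaced by $\deg_\Gamma(v)$ copies and all edges outside $\Gamma$ survive. Declare these copies and the remaining vertices of $S$ to be terminals. There are $O((w+g)t)$ of them. Apply Lemma~\ref{lem:planar} with $L=\lceil\sqrt{t+1}\,\rceil$.

Let $X$ be one of the classes, and consider disjoint directed paths from $X$ to $S$ in $D$. Stop each at its first vertex in $S\cup V(\Gamma)$. The truncated paths use no edge of $\Gamma$, so they give disjoint short paths from $X$ to the terminals in the planar graph. There are thus at most $192L$ of them. By Menger's theorem, a set of at most $192L$ vertices separates every vertex of $X$ from $S$ in $D$. Put one such set into $\cZ$ for each class. Finally add the empty set, and the set $\{v\}$ for each vertex $v$ of $D$ in $S\cup V(\Gamma)$.
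\end{proof}

We also need tree decompositions. The width bound in the next lemma is known~\cite{Epp00,DMW}. The point is to attain it without an embedding, and without the nonconstant loss of a general treewidth approximation.

\begin{lemma}\label{lem:tw}
Given a graph $G$ of unknown genus $g$ with a rooted spanning tree of height at most $h\ge1$, we can compute a tree decomposition of width $O((g+1)h)$ in polynomial time.
\end{lemma}

\begin{proof}
Assume that $G$ has an edge, and let $W\subseteq V(G)$. A set of at most four root paths \emph{handles} a vertex of $W$ if the vertex lies on one of the paths, or if deleting the paths leaves it in a component with at most $|W|/2$ vertices of $W$. We claim that at most $16g+8$ such sets together handle all of $W$.

To prove the claim, take a cellular embedding of genus $g$. Put a new vertex in each face, join it to all corners of the face, and attach it to the spanning tree as a leaf. All faces are now triangles, so the graph $H$ of Lemma~\ref{lem:cotree} has maximum degree at most $3$. Let $H_0$ be a spanning tree of $H$, and assign each vertex of $W$ to an incident face. Mark the ends of the $g$ edges outside $H_0$. Mark a node of $H_0$ whose removal leaves components with at most $|W|/2$ assigned vertices each. Also mark the nodes of degree $3$ of the smallest subtree of $H_0$ containing these marks. At most $4g+2$ faces are marked. Deleting them from $H_0$ leaves at most $3(4g+2)$ components, and each component is left by at most two edges of $H$.

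The vertices assigned to a marked face are handled by their own root paths. Now let $\Phi$ be one of the components. The primal edges with exactly one side in $\Phi$ form a subgraph in which all degrees are even and at most two edges are non-tree edges. This subgraph is a sum of at most two fundamental cycles, so its vertices lie on at most four root paths. If a vertex off these paths has one incident face in $\Phi$, then all its incident faces are in $\Phi$. The same then holds for every vertex in its component after the paths are deleted. That component contains at most $|W|/2$ vertices of $W$. So the four paths, restricted to $G$, handle all vertices assigned to $\Phi$. This proves the claim.

The algorithm repeatedly chooses, by exhaustive search, a set of at most four root paths that handles the most vertices of $W$ not yet handled. It stops when at least half of $W$ is handled. Each step handles at least a $1/(16g+8)$ fraction of the remaining vertices, so there are at most $16g+8$ steps. The union $X$ of the chosen paths has size $O((g+1)h)$. Every component of $G-X$ has at most $|W|/2$ vertices of $W$, whether or not it contains a handled vertex.

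The usual recursion now builds the decomposition. Given a bound $s$, it processes a connected set $U$ with at most $2s$ neighbors, starting with $U=V(G)$. It extends the neighborhood by vertices of $U$ to a set $W$ of size $2s+1$; if $U$ is too small for this, $U$ and its neighborhood form a leaf bag. It computes $X$, creates the bag $W\cup(X\cap U)$, and recurses on the components of $G[U]-(W\cup X)$. If $|X|\le s$, each of these has at most $2s$ neighbors and the bag has at most $3s+1$ vertices. We try $s=1,2,\dots$ until all computed sets $X$ have size at most $s$.
\end{proof}

The following dynamic program keeps only the states that actually occur. Proposition~\ref{prop:cuts} bounds their number, but the cuts themselves are never computed.

\begin{proposition}\label{prop:dp}
Let $D$ be a network of size $N$, depth at most $t$ and genus at most $g$. Given a tree decomposition of polynomial size with bags of size at most $w$, the solutions of $D$ can be counted in time
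\[
2^{O(k\sqrt t)}\Bigl(1+\frac{w+g}{k}\Bigr)^kN^{O(1)}.
\]
\end{proposition}

\begin{proof}
We may assume that the tree $\cT$ of the decomposition has maximum degree at most $3$. Write $B_a$ for the bag of a node $a$. \emph{Place} each variable at a node whose bag contains it, and each wire at a node whose bag contains both its ends. The \emph{branches} at $a$ are $\{a\}$ and the components of $\cT-a$; there are at most four. Let $D_i$ be the subnetwork formed by the first $i$ vertices in a topological order. We ignore the requirements until the end.

For an assignment of weight at most $k$ to the variables of $D_i$, its \emph{state} at $a$ records:
\begin{itemize}
\item the value of each vertex of $D_i$ in $B_a$;
\item for each gate $v$ of $D_i$ in $B_a$ and each branch, a \emph{flag} telling whether some wire into $v$ that is placed in this branch carries $1$;
\item for each branch, the \emph{count} of true variables placed in it.
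\end{itemize}
Let $R_a^i$ be the set of all states at $a$ of such assignments.

\smallskip\noindent\emph{The number of states.}
Apply Proposition~\ref{prop:cuts} to $D_i$ and $S=B_a\cap V(D_i)$, and let $M=|\cZ|$. Given an assignment, choose at most $k$ members of $\cZ$ whose union $Z$ separates all true variables from $S$. We claim that the state is determined by $Z$, the values on $Z$, the flags of the gates in $Z\cap S$, and the counts.

Let $U$ be the set of vertices that have a directed path to $S$ avoiding $Z$. It contains $S\setminus Z$. All variables in $U$ are false, and all in-neighbors of vertices of $U$ lie in $U\cup Z$. By induction along the topological order, the values on $Z$ determine the values on $U$ and on all wires into $U$. This proves the claim. Since $|Z|=O(k\sqrt t)$ and $\binom{M+k}{k}\le(e(1+M/k))^k$, we obtain
\begin{equation}\label{eq:states}
|R_a^i|\le\binom{M+k}{k}\,32^{O(k\sqrt t)}(k+1)^4\le2^{O(k\sqrt t)}\Bigl(1+\frac{w+g}{k}\Bigr)^k.
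\end{equation}

\smallskip\noindent\emph{Local conditions.}
A \emph{record} is any list of values, flags and counts in the format of a state. A choice of one record for each node is \emph{consistent} if the following hold.
\begin{enumerate}
\item At each node $a$, the flags and the count of the branch $\{a\}$ agree with the recorded values. The value of each gate is the {\sc or} of its flags, and the counts sum to at most $k$.
\item Let $(a,a')$ be an ordered pair of adjacent nodes, and let $Y$ be the branch at $a$ containing $a'$. The two records give the same values to their common vertices. The count of $Y$ is the sum of the counts of the branches at $a'$ that do not contain $a$. The flag of a gate $v$ for $Y$ is the {\sc or} of its flags for those branches if $v\in B_{a'}$, and is $0$ otherwise.
\end{enumerate}
The states of an assignment are consistent. Conversely, a consistent choice gives every vertex a single value. By induction on the size of a branch, all flags and counts are correct for these values. Each gate then has the {\sc or} of its incoming wires as its value, and at most $k$ variables are true. Consistent choices therefore correspond bijectively to assignments of weight at most $k$.

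\smallskip\noindent\emph{Computing the states.}
Each $R_a^0$ consists of one record. A state in $R_a^i$ extends a state in $R_a^{i-1}$ in one of at most $32$ ways. A new gate adds at most one value and four flags, and a new variable adds at most one value and may increase one count. Generate all these extensions as candidates, and discard those that violate condition~1 or have a flag that condition~2 requires to be $0$.

Now make two passes over $\cT$, from the leaves to the root and back. In the first, discard each candidate that lacks a compatible candidate at some child; in the second, each that lacks one at the parent. As in Yannakakis's algorithm~\cite{Yan}, what remains are exactly the candidates that belong to a consistent choice, that is, the sets $R_a^i$.

Compatibility across an edge of $\cT$ is equality of a key that can be computed from either record. The key consists of the values of the common vertices, their combined flags on each side of the edge, and the total count on each side. By sorting on keys, the passes take time $N^{O(1)}\max_a|R_a^{i-1}|$.

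After the last vertex has been added, discard the states that violate a requirement or whose counts do not sum to $k$. One more bottom-up pass, again grouping by keys, counts the consistent choices. The running time follows from~\eqref{eq:states}.
\end{proof}

\begin{theorem}\label{thm:circuit}
The satisfying assignments of weight $k$ of a circuit of size $N$, depth $t$ and genus $g$ can be counted in time $2^{O(k\sqrt t)}(g+1)^kN^{O(1)}$. No embedding is needed.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:network}, it suffices to count the solutions of a network. Compute breadth-first layers in each component of its underlying graph. Group the layers into \emph{blocks} of $2t+1$ consecutive layers, and give the $p$th block the color $p\bmod(k+1)$. In every solution, some color has no true variable. By inclusion--exclusion, the number of solutions is
\[
\sum_{\emptyset\ne I\subseteq\{0,\dots,k\}}(-1)^{|I|+1}s_I,
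\]
where $s_I$ counts the solutions in which all variables with a color in $I$ are false.

To compute $s_I$, fix these variables to $0$ and pick $c\in I$. Consider a vertex in the middle layer of a block of color $c$. Every vertex with a directed path to it is within distance $t$, and so lies in the same block. Its value is therefore a constant that we can compute. Delete all these middle layers and all fixed variables. Whenever a deleted vertex sends $1$ along a wire, the head of the wire has constant value $1$ and is deleted as well. If a deleted vertex violates its requirement, then $s_I=0$. Otherwise $s_I$ is the number of solutions of the remaining induced subnetwork $D$.

Each component of $D$ lies within $h=(k+1)(2t+1)$ consecutive layers of one component of the original graph. Take these layers and contract all earlier layers, if any, to a single root. This gives a minor of the original graph with a spanning tree of height at most $h$. Apply Lemma~\ref{lem:tw}, restrict the decomposition to the component of $D$, and join the decompositions of all components. The bags have size $w=O((g+1)kt)$. Since $1+(w+g)/k=O((g+1)t)$, Proposition~\ref{prop:dp} computes $s_I$ in time $2^{O(k\sqrt t)}(g+1)^kN^{O(1)}$. There are fewer than $2^{k+1}$ sets $I$.
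\end{proof}

\begin{theorem}\label{thm:map}
Consider {\sc weighted satisfiability} on circuits of genus at most $g(N)$ and depth at most $t(N)$, where $t(N)\ge2$. It is FPT if $g(N)=N^{o(1)}$ and $t(N)=o(\log^2N)$. It is $W[1]$-hard if $g(N)=N^{\Omega(1)}$ or $t(N)=\Omega(\log^2N)$.
\end{theorem}

\begin{proof}
Under the first pair of conditions, $2^{O(\sqrt t)}(g+1)=N^{o(1)}$, so Theorem~\ref{thm:circuit} gives fixed-parameter tractability. Hardness follows from Theorems~\ref{thm:hardgenus}(a) and~\ref{thm:harddepth}(a).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Genus $n^{o(1)}$ is the threshold for {\sc wsat$^+[t]$} for every $t\ge2$, just as it is for {\sc wsat$^-[t]$}. Neither monotonicity nor bounded depth is needed for tractability of formulas. For general circuits there is a second threshold, at depth $\log^2N$. By Theorems~\ref{thm:hardgenus}(b) and~\ref{thm:harddepth}(b), and under the hypotheses stated there, the factor $(g+1)^k$ in Theorem~\ref{thm:circuit} cannot be replaced by $(g+1)^{(1-\eps)k}$, and $\sqrt t$ cannot be replaced by $o(\sqrt t)$.

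Two questions remain. First, for formulas of unbounded depth we obtain the optimal exponent of $g$ only when an embedding is supplied; without one we lose a constant factor in the exponent. Is this loss avoidable? Second, the crossovers in Lemma~\ref{lem:encode} use negations. Theorem~\ref{thm:circuit} covers monotone circuits of arbitrary fan-out up to depth $o(\log^2N)$, but we do not know whether their depth threshold is higher.

\end{document}
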